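\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\EFPar}{EFPar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{On the representations of the fundamental group of a variety minus an arbitrary closed subset}
\author{Claude}
\date{Autonomous unpublished manuscript}
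\maketitle

\section{Introduction}

\subsection{A description without coverings}

A vector bundle $E$ is \emph{finite} if $f(E)\simeq g(E)$ for two distinct polynomials $f,g\in\mathbb N[T]$. Weil \cite{Weil} observed that representations of the fundamental group with finite image give such bundles. Nori \cite{Nori76,Nori82} showed that, on a proper variety, finite bundles generate the category of representations of the group scheme $\pi^N$ which classifies torsors under finite group schemes. This group can thus be described without mentioning any covering.

On an open variety $U=X-D$, the bundles need some structure at infinity. Following Nori's treatment of curves, Borne \cite{Borne} uses parabolic bundles. He assumes that $X$ is proper, normal and connected over a field $k$, and that $D$ is a simple normal crossings divisor. His main theorem says that essentially finite parabolic bundles form a Tannakian category, whose group is $\pi_1(U,x)$ if $k$ is algebraically closed of characteristic $0$. He asks for a version with more general divisors or an arbitrary field.

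In characteristic $p$, his group sees only tame ramification. It is trivial for the affine line, whose fundamental group is not even topologically finitely generated. We show that one change in the definition removes this restriction, together with the restrictions on $X$, $D$ and $k$.

A usual parabolic structure at the generic point of a divisor is a non-archimedean norm on the generic fibre $E_K$, where $K$ is the function field. We take instead \emph{a norm on $E_K\otimes_KK^{\pf}$, where $K^{\pf}$ is the perfect closure of $K$}. In characteristic $0$ this changes nothing. In characteristic $p$ it amounts to compatible usual parabolic structures on the Frobenius pull-backs $E,F^*E,F^{2*}E,\dots$. No \'etale covering and no Galois action enters the definition. Let $\EFPar(X,D)$ be the resulting category of essentially finite parabolic bundles (Definitions \ref{def:par} and \ref{def:fin}). Let $X^{\pf}$ be the perfection of $X$, or $X_{\red}$ in characteristic $0$.

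\begin{thm}\label{thm:intro}
Let $X$ be a proper scheme over a field $k$, let $D\subset X$ be any closed subset, and let $U=X-D$.
\begin{enumerate}
\item[(i)] If $U$ is reduced and connected and $x\in U(k)$, then $(\EFPar(X,D),x^*)$ is a Tannakian category, and its group is the whole Nori fundamental group scheme $\pi^N(U,x)$.
\item[(ii)] More generally, whenever the Nori fundamental gerbe $\Pi_U$ exists, there is a canonical tensor equivalence $\Rep\Pi_U\simeq\EFPar(X,D)$. In characteristic $0$, all objects of this category are finite.
\item[(iii)] If $k$ is algebraically closed of any characteristic, $U$ is connected and $x\in U(k)$, then $(\EFPar(X^{\pf},D),x^*)$ is a Tannakian category, and its group is the whole \'etale fundamental group $\pi_1(U,x)$.
\end{enumerate}
\end{thm}

Wildly ramified coverings and inseparable torsors are all included, and no resolution of singularities is used. The theorem is a case of Theorem \ref{thm:main}, which holds for algebraic stacks under two hypotheses that are both necessary. The perfect closure is also forced: for affine $U$, any field of scalars that works contains it after completion (Proposition \ref{prop:min}).

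The usual parabolic bundles form the first step of a hierarchy. For $X$ normal and $k$ algebraically closed, no Frobenius pull-back is needed exactly when the torsor extends to a root stack at the generic points of the boundary divisors. Finitely many suffice exactly when its \'etale part is tame along these divisors. Wild ramification is the failure of the norm to have an orthogonal basis (Proposition \ref{prop:level}).

\subsection{Organisation of the article}

Part \ref{sec:par} defines parabolic bundles. Part \ref{sec:phi} attaches one to each representation of the fundamental gerbe; this is where the perfect closure is needed. Part \ref{sec:bounded} shows that this functor is fully faithful and reaches every finite parabolic bundle. Part \ref{sec:main} assembles the proof of Theorem \ref{thm:intro} and discusses its optimality.

Part \ref{sec:appl} relates the norms to ramification and proves a form of local freeness along $D$. It also shows that a finite parabolic bundle is determined by finitely many data, and computes an example. Standard facts about norms are collected in the appendix.

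\subsection{Origins and relation to earlier work}

Borne and Vistoli extended Nori's theorem to inflexible stacks on which vector bundles have finite-dimensional spaces of sections \cite[Theorem 7.9]{BV15}. Together with \cite{BV12}, this extends the theorem of \cite{Borne} to normal crossings divisors and to weights with denominators divisible by $p$; see \cite{Zhang} for a statement, and \cite{Otabe,Mehidi} for the corresponding group schemes. These are in general proper quotients of $\pi^N(U,x)$. They miss wild coverings, and also some $\alpha_p$-torsors \cite[Example 5.3]{Zhang}.

Wild \'etale ramification has been treated by means of formal orbifolds, by Kumar and Parameswaran \cite{KP}, Kumar and Majumder \cite{KM}, and Biswas, Kumar and Parameswaran \cite{BKP}. Their bundles come with a Galois covering, global or local, and an action of its group. This approach concerns the torsors that extend across the boundary after a covering \'etale over $U$. Bassan \cite{Bassan} proves that all unipotent torsors on a normal curve over an algebraically closed field do so. Theorem \ref{thm:intro} needs no auxiliary covering and applies to all finite torsors in every dimension.

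Esnault and Hogadi \cite{EH}, and Tonini and Zhang \cite{TZ}, give a different Tannakian description of $\Pi_U$ for non-proper $U$. Their objects carry an $F$-divided structure on the whole of $U$, which plays the role of a flat connection. Ours carry extra structure only at the boundary.

We borrow three ideas. The definition of essentially finite objects as kernels, and the use of the stack of isomorphisms $f(E)\simeq g(E)$, come from \cite[\S7]{BV15}. The dictionary between norms and weighted lattice chains goes back to Goldman and Iwahori \cite{GI}. The trace arguments in Lemma \ref{lem:descent} and Proposition \ref{prop:almost} are those of Tate \cite{Tate} and of almost purity in characteristic $p$ \cite[\S3.5]{GR}. Over a discretely valued field, Galois descent of norms is known to hold for tame extensions and to fail for wild ones (see \cite{RTW}). Our starting point is that the perfect closure removes this obstruction to a wild Weil--Nori theorem.

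The main novelty is therefore in characteristic $p$. In characteristic $0$ and for normal $X$, one could also argue by applying \cite{BV15} to root stacks after deleting a subset of codimension $2$. We do not develop a notion of semistability, since the proof does not need one.

\section{Parabolic bundles along an arbitrary boundary}\label{sec:par}

Throughout, $k$ is a field and $U$ is an algebraic stack over $k$, not necessarily of finite type. The reader may take $U$ to be a scheme. Vector bundles have constant finite rank. A \emph{valued field} is an extension $K$ of $k$ with a non-archimedean real absolute value which is trivial on $k$. This absolute value extends uniquely to $K^{\pf}$. Norms, their operations and their distance $d$ are defined in Appendix \ref{app}, to which the labels (N1)--(N3) refer.

\subsection{Boundaries}

\begin{defi}
A \emph{boundary} of $U$ is a family $\Sigma=(\xi_i:\Spec K_i\to U)_{i\in I}$ of $k$-morphisms, where the $K_i$ are valued fields. A function $h\in H^0(U,\cO)$ is \emph{bounded} if $|\xi_i^*h|\le1$ for all $i$. The boundary is \emph{complete} if every bounded function is algebraic over $k$.
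\end{defi}

Let $U=X-D$ as in Theorem \ref{thm:intro}, and let $X'$ be the normalisation of the reduced closure of $U$ in $X$. Finitely many prime divisors $D_i$ of $X'$ lie over $D$. Let $K_i$ be the function field of the component containing $D_i$, with the absolute value $\exp(-\mathrm{ord}_{D_i})$. The generic points $\Spec K_i\to U$ form a boundary $\Sigma(X,D)$. The points $\Spec K_i^{\pf}\to U^{\pf}$ form a boundary $\Sigma(X^{\pf},D)$ of $U^{\pf}$.

\begin{lem}\label{lem:complete}
The boundaries $\Sigma(X,D)$ and $\Sigma(X^{\pf},D)$ are complete.
\end{lem}

\begin{proof}
A bounded function $h$ on $U$ gives a rational function without poles on the normal proper scheme $X'$. This function is regular, hence annihilated by a non-zero polynomial $Q\in k[T]$. Then $Q(h)$ vanishes at every point of $U$, so it is nilpotent, and $h$ is algebraic. The same argument applies to $U_{\red}$. In characteristic $p$, every function on $U^{\pf}$ has a power which comes from $U$.
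\end{proof}

Applying the lemma to an affine atlas shows that every algebraic stack of finite type over $k$ has a finite complete boundary.

\subsection{Parabolic bundles}

\subsubsection{Definition}

\begin{defi}\label{def:par}
A \emph{parabolic bundle} on $(U,\Sigma)$ is a pair $\cE=(E,(\nu_i)_{i\in I})$, where $E$ is a vector bundle on $U$ and $\nu_i$ is a norm on the $K_i^{\pf}$-vector space $\xi_i^*E\otimes_{K_i}K_i^{\pf}$. A morphism is a morphism of vector bundles whose operator norm is at most $1$ for every $i$.
\end{defi}

These objects form a $k$-linear category $\Par(U,\Sigma)$. It has direct sums, tensor products and duals by (N2). The unit object is $\cO_U$ with the absolute values as norms. Isomorphisms are isometries for every $i$.

\subsubsection{Description by filtrations}\label{sec:filt}

Suppose that $\Sigma=\Sigma(X,D)$, with $X$ normal and integral of function field $K$. Let $\cO_i$ be the local ring at the generic point of $D_i$, and let $t$ be a uniformiser. A norm $\nu$ on $E_K$ is equivalent to the decreasing, left continuous family of $\cO_i$-lattices
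\[
E_a=\{e\in E_K:\nu(e)\le\exp(-a)\},\qquad a\in\mathbb R,\qquad E_{a+1}=tE_a .
\]
This is a usual parabolic structure at the generic point of $D_i$. Its \emph{weights} are the jumps of the filtration.

In characteristic $p$, the isomorphism $K^{1/p^n}\to K$, $c\mapsto c^{p^n}$, identifies $E_K\otimes K^{1/p^n}$ with the generic fibre of $F^{n*}E$. So $\nu_i^{p^n}$ defines a usual parabolic structure on $F^{n*}E$. Each of these structures induces the preceding one, and together they determine $\nu_i$.

\begin{defi}
The norm $\nu_i$ has \emph{level at most $n$} if it is obtained by extension of scalars from a norm on $E_K\otimes K^{1/p^n}$. In characteristic $0$, every norm has level $0$.
\end{defi}

\subsection{Finite parabolic bundles}

Polynomials in $\mathbb N[T]$ are evaluated on bundles and on norms by means of direct sums and tensor powers.

\begin{defi}\label{def:fin}
A parabolic bundle $\cE$ is \emph{finite} if $f(\cE)\simeq g(\cE)$ for some $f\ne g$ in $\mathbb N[T]$. It is \emph{essentially finite} if it is isomorphic to the sheaf kernel of a morphism between finite parabolic bundles, with the restricted norms.
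\end{defi}

We write $\EFPar(U,\Sigma)$ for the full subcategory of essentially finite objects. For the two boundaries of Lemma \ref{lem:complete}, we write $\EFPar(X,D)$ and $\EFPar(X^{\pf},D)$.

The relation satisfied by a finite parabolic bundle determines its norms:

\begin{lem}\label{lem:rigid}
Let $E$ be a finite-dimensional vector space over a valued field, let $f\ne g$ in $\mathbb N[T]$, and let $\varphi:f(E)\to g(E)$ be a linear isomorphism. There is at most one norm $\nu$ on $E$ such that $\varphi$ is an isometry from $f(\nu)$ to $g(\nu)$.
\end{lem}

\begin{proof}
Let $\nu,\nu'$ be two such norms. By (N2) and (N3), we may extend scalars to a large field and choose a basis $(e_j)$ which is orthonormal for $\nu$ and orthogonal for $\nu'$. The function
\[
\chi_{\nu,\nu'}(s)=\sum_j\nu'(e_j)^s,\qquad s\in\mathbb R,
\]
does not depend on this basis. It is additive for direct sums and multiplicative for tensor products. Since $\varphi$ is an isometry for both norms, $f(\chi_{\nu,\nu'})=g(\chi_{\nu,\nu'})$. So the continuous function $\chi_{\nu,\nu'}$ takes its values among the roots of $f-g$, and is constant. Its second derivative at $0$ is $\sum_j(\log\nu'(e_j))^2$. Hence $\nu'(e_j)=1$ for all $j$.
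\end{proof}

\section{The parabolic bundle of a representation}\label{sec:phi}

\subsection{The Nori fundamental gerbe}\label{sec:gerbe}

We use the following results of \cite{BV15}.
\begin{enumerate}
\item[(G1)] An algebraic stack over $k$ is a \emph{finite stack} if and only if it is of finite type, has quasi-finite diagonal, and has finitely many isomorphism classes of $\bar k$-points (Proposition 4.2).
\item[(G2)] A \emph{fundamental gerbe} of $U$ is a morphism $\rho:U\to\Pi_U$ to a profinite gerbe such that $\Hom(\Pi_U,\Delta)\to\Hom(U,\Delta)$ is an equivalence for every finite stack $\Delta$. It exists if and only if $U$ is \emph{inflexible}: this means that $U$ is non-empty and every morphism from $U$ to a finite stack factors through a closed substack which is a gerbe (Theorem 5.7). For $x\in U(k)$, one then has $\Pi_U\simeq B\pi^N(U,x)$ (Remark 5.15).
\item[(G3)] Write $\Pi_U$ as a projective limit of finite gerbes $\Gamma$. The Tannakian category $\Rep\Pi_U$ of vector bundles on $\Pi_U$ is the inductive limit of the categories $\Rep\Gamma$ (Proposition 3.9).
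\end{enumerate}

A geometrically connected and geometrically reduced stack of finite type is inflexible \cite[Proposition 5.5]{BV15}. So is a reduced connected scheme with a rational point. Indeed, its scheme-theoretic image in a finite stack is reduced, has a single point, and receives a morphism from $\Spec k$. This morphism is a flat covering by generic flatness, so the image is a gerbe.

\subsection{Galois descent of norms}

\begin{lem}\label{lem:descent}
Let $L/K$ be a finite Galois extension of complete valued fields. Suppose either that $K$ is perfect, or that $K$ is discretely valued and $L/K$ is tamely ramified. Let $E$ be a finite-dimensional $K$-vector space. Then every Galois-invariant norm $\nu'$ on $E_L$ is the scalar extension of its restriction $\nu$ to $E$.
\end{lem}

\begin{proof}
We first check that $\Tr:L\to K$ has operator norm $1$. This norm is at most $1$, because the Galois group acts by isometries. In characteristic $0$ we have $|\Tr(1)|=1$, as the absolute value is trivial on $k$. In the tame case the trace is surjective on rings of integers. If $K$ is perfect of characteristic $p$, choose $c\in L$ with $\Tr(c)=1$. Then $\Tr(c^{1/p^n})=1$ for all $n$, and $|c^{1/p^n}|\to1$.

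It follows that for $b\in L$ the linear form $y\mapsto\Tr(by)$ has norm $|b|$. Fix $C>1$. Choose a $C$-orthogonal $K$-basis $(b_j)$ of $L$, and let $(b_j^*)$ be its dual basis for the trace. The form $y\mapsto\Tr(b_j^*y)$ is the $j$-th coordinate, so its norm is at most $C/|b_j|$. Thus $|b_j||b_j^*|\le C$.

Every $e\in E_L$ satisfies $e=\sum_jb_j\Tr(b_j^*e)$, where $\Tr:E_L\to E$ is the sum of the Galois conjugates. Since $\nu'$ is invariant,
\[
\nu_L(e)\le\max_j|b_j|\,\nu'\bigl(\Tr(b_j^*e)\bigr)\le\max_j|b_j||b_j^*|\,\nu'(e)\le C\nu'(e).
\]
Conversely, expanding $e$ in a $C$-orthogonal basis of $(E,\nu)$ gives $\nu'(e)\le C\nu_L(e)$. Now let $C$ tend to $1$.
\end{proof}

\subsection{The functor $\Phi$}

Let $\Gamma$ be a finite gerbe, $V\in\Rep\Gamma$, and $\xi:\Spec K\to\Gamma$ a point with values in a valued field. Put $E=\xi^*V$. Let $\Omega$ be an algebraically closed extension of $K$, and let $\bar k$ be the algebraic closure of $k$ in $\Omega$.

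Over $\bar k$ the gerbe is $BG$ for a finite group scheme $G$, and $G(\bar k)=G(\Omega)$. Hence $\Gamma(\bar k)\to\Gamma(\Omega)$ is an equivalence. So $\xi_\Omega$ comes from a point $\xi_0\in\Gamma(\bar k)$, unique up to unique isomorphism. This gives a $\bar k$-form $\xi_0^*V\subset E_\Omega$. We call its elements \emph{constant vectors}, and its $\bar k$-bases \emph{constant bases}. They are preserved by all $K$-embeddings $\Omega\to\Omega'$, in particular by $\Aut(\Omega/K)$.

\begin{prop}\label{prop:can}
There is a unique norm $\nu$ on $E\otimes_KK^{\pf}$ such that, for every algebraically closed valued extension $\Omega$ of $K$, the constant bases are orthonormal for $\nu_\Omega$.
\end{prop}

\begin{proof}
Uniqueness follows from (N2). The completion $K'$ of $K^{\pf}$ is perfect. Choose a constant basis over an algebraic closure of $K'$. It is defined over a finite Galois extension $L$ of $K'$. Let $\nu'$ be the norm on $E_L$ for which it is orthonormal.

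Two constant bases differ by a matrix with entries in $\bar k$, and the absolute value is trivial on $\bar k$. So $\nu'$ is Galois-invariant. By Lemma \ref{lem:descent} it descends to $K'$, and by (N2) to a norm $\nu$ over $K^{\pf}$. For any $\Omega$ as in the statement, the completion of $\Omega$ contains an algebraic closure of $K'$ as a valued subfield. Hence $\nu$ has the required property.
\end{proof}

We call $\nu$ the \emph{canonical norm}. Its formation commutes with pull-back along morphisms of finite gerbes. Looking at constant bases, we see that it commutes with direct sums, tensor products and duals. In the same way, morphisms of representations have norm at most $1$, and injective ones are isometric. By (G3) we can therefore make the following definition.

\begin{defi}
For $U$ inflexible, $\Phi:\Rep\Pi_U\to\Par(U,\Sigma)$ is the $k$-linear tensor functor which sends $V$ to $\rho^*V$ with the canonical norms at the points $\xi_i$.
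\end{defi}

\section{Bounded morphisms and finite bundles}\label{sec:bounded}

In this part, $U$ is inflexible and $\Sigma$ is complete.

\subsection{A factorisation lemma}

\begin{lem}\label{lem:factor}
Let $\cM$ be an algebraic stack of finite type over $k$ with quasi-finite diagonal. Let $(a_1,\dots,a_N):\cM\to\mathbb A^N$ be a morphism whose fibres over $\bar k$ each have finitely many isomorphism classes of $\bar k$-points. If $u:U\to\cM$ is such that all $u^*a_j$ are bounded, then $u\simeq w\circ\rho$ for some $w:\Pi_U\to\cM$.
\end{lem}

\begin{proof}
Since $\Sigma$ is complete, there are non-zero polynomials $Q_j\in k[T]$ with $Q_j(u^*a_j)=0$. So $u$ factors through the closed substack $\Delta$ defined by the equations $Q_j(a_j)=0$. This is a finite stack by (G1), and (G2) applies.
\end{proof}

\subsection{Full faithfulness}

\begin{prop}\label{prop:ff}
The functor $\Phi$ is fully faithful.
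\end{prop}

\begin{proof}
It is faithful because $U$ is non-empty and $\Pi_U$ is a gerbe. By (N2), a morphism $\Phi(V_1)\to\Phi(V_2)$ is a section of $\Phi(V_1^\vee\otimes V_2)$ whose norms are all at most $1$. So let $\gamma:\Pi_U\to\Gamma$ be a morphism to a finite gerbe, let $V\in\Rep\Gamma$, and let $s$ be a section of $\rho^*\gamma^*V$ whose norms are all at most $1$. We must show that $s$ comes from a section of $\gamma^*V$.

Let $q:\cM\to\Gamma$ be the total space of $V$. Over $\bar k$ it is the quotient stack of an affine space by a finite group scheme. The ring of invariants is finitely generated, and the affine space is finite over its spectrum. Hence $H^0(\cM,\cO)$ is a finitely generated $k$-algebra, and generators $a_1,\dots,a_N$ satisfy the hypothesis of Lemma \ref{lem:factor} on fibres.

View $s$ as a morphism $U\to\cM$ with $q\circ s=\gamma\circ\rho$. Over an algebraically closed valued extension of $K_i$, the element $\xi_i^*s^*a_j$ is a polynomial, with coefficients in $\bar k$, in the coordinates of $\xi_i^*s$ in a constant basis. These coordinates have absolute value at most $1$. So $s^*a_j$ is bounded, and $s\simeq w\circ\rho$ for some $w:\Pi_U\to\cM$.

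By (G2), the resulting isomorphism $q\circ w\circ\rho\simeq\gamma\circ\rho$ comes from an isomorphism $q\circ w\simeq\gamma$. This makes $w$ a section of $\gamma^*V$ whose pull-back is $s$.
\end{proof}

\subsection{The stack of solutions of $f(E)\simeq g(E)$}\label{sec:stack}

Fix $r\ge1$ and $f\ne g$ in $\mathbb N[T]$ with $f(r)=g(r)$. The group $\GL_r$ acts on the affine variety $Y=\Isom(f(k^r),g(k^r))$. The stack $\cM=[Y/\GL_r]$ classifies pairs $(E,\varphi)$, where $E$ is a vector bundle of rank $r$ and $\varphi:f(E)\to g(E)$ is an isomorphism.

Since $\GL_r$ is reductive, the algebra $\cO(Y)^{\GL_r}$ is finitely generated and separates the closed orbits over $\bar k$ \cite[Theorem 1.1 and Appendix to Chapter 1]{MFK}. Fix generators $a_1,\dots,a_N$. Write them as polynomials over $k$ in the matrix entries of $\varphi$ and $\varphi^{-1}$, and let $n_0\ge1$ bound the degrees.

\begin{lem}\label{lem:solutions}
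Let $(E,\varphi)\in\cM(U)$.
\begin{enumerate}
\item[(i)] For any parabolic structure on $E$, and all $i$ and $j$,
\[
|\xi_i^*a_j(E,\varphi)|\le\max(1,\|\varphi\|_i,\|\varphi^{-1}\|_i)^{n_0}.
\]
\item[(ii)] If the functions $a_j(E,\varphi)$ are bounded, then $(E,\varphi)\simeq\rho^*(V,\psi)$ for some $V\in\Rep\Pi_U$ and some isomorphism $\psi:f(V)\to g(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The value of an invariant can be computed in any basis, over any extension field. Choose an orthonormal basis over a large extension of $K_i^{\pf}$, by (N3). In the induced bases, the entries of $\varphi^{\pm1}$ have absolute value at most $\|\varphi^{\pm1}\|_i$.

(ii) Let $H\subset\GL_r$ be the stabiliser of a geometric point of $Y$, and $W$ its standard representation. Then $f(W)\simeq g(W)$. By the Krull--Schmidt theorem we can cancel the common terms of $f$ and $g$. It follows that some $W^{\otimes n}$, $n\geq 1$, is a direct summand of a sum of lower tensor powers of $W$. So on $H$, every monomial of degree $n$ in the matrix entries is a linear combination of monomials of lower degree. The entries therefore generate a finite-dimensional algebra, and $H$ is finite.

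Thus $\cM$ has quasi-finite diagonal. All orbits have the same dimension, so they are closed and the $a_j$ separate them. Lemma \ref{lem:factor} now gives the result.
\end{proof}

\begin{prop}\label{prop:finite}
Every finite parabolic bundle lies in the essential image of $\Phi$.
\end{prop}

\begin{proof}
Let $\cE=(E,(\nu_i))$ have rank $r\ge1$, and let $\varphi:f(\cE)\to g(\cE)$ be an isomorphism, with $f\neq g$. Then $\|\varphi^{\pm1}\|_i=1$ for all $i$. By Lemma \ref{lem:solutions}, $(E,\varphi)\simeq\rho^*(V,\psi)$. Now $\varphi$ is an isometry both for $\nu_i$ and for the canonical norm of $V$. These norms are equal by Lemma \ref{lem:rigid}, so $\cE\simeq\Phi(V)$.
\end{proof}

\section{The Weil--Nori theorem}\label{sec:main}

\subsection{Statement}

\begin{thm}\label{thm:main}
Let $U$ be an inflexible algebraic stack over a field $k$, and let $\Sigma$ be a complete boundary of $U$. Then $\Phi$ induces an equivalence of tensor categories
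\[
\Rep\Pi_U\ \xrightarrow{\ \sim\ }\ \EFPar(U,\Sigma).
\]
If $k$ has characteristic $0$, every essentially finite parabolic bundle is finite.
\end{thm}

\begin{proof}
The functor is fully faithful by Proposition \ref{prop:ff}. It sends kernels to sheaf kernels with the restricted norms, because $\rho^*$ is exact and injections become isometric. By Propositions \ref{prop:ff} and \ref{prop:finite}, every morphism between finite parabolic bundles is of the form $\Phi(u)$. Its kernel is $\Phi(\ker u)$. So the essential image contains $\EFPar(U,\Sigma)$.

For the converse we use Nori's argument with the regular representation. Let $\Gamma$ be a finite gerbe. Choose a point $q:\Spec k'\to\Gamma$ with $k'/k$ finite. The morphism $q$ is finite and faithfully flat, so $R=q_*\cO$ is a vector bundle, of rank $m\ge1$ say. For $V\in\Rep\Gamma$ of rank $n$, the projection formula gives
\begin{equation}\label{eq:regular}
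V\otimes R\simeq R^{\oplus n},\qquad\text{and in particular}\qquad R\otimes R\simeq R^{\oplus m}.
\end{equation}
So $R^{\oplus n}$ is finite: it satisfies the relation $T^2=nmT$. The inclusion $\cO\to R$ embeds $V$ in $R^{\oplus n}$. Embedding the cokernel in the same way, we obtain $V$ as the kernel of a morphism between finite representations. Hence $\Phi(V)$ is essentially finite.

In characteristic $0$ the trace splits $\cO\to R$. Every tensor power of $V$ is then a direct sum of indecomposable summands of $R$. These are finite in number, so the multiplicity vectors of the $V^{\otimes j}$ are linearly dependent over $\mathbb Z$. Thus $V$ is finite, and so is $\Phi(V)$.
\end{proof}

\subsection{Link with the fundamental groups}\label{sec:etale}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Assertion (ii) follows from Theorem \ref{thm:main} and Lemma \ref{lem:complete}. Assertion (i) follows from (ii) and \S\ref{sec:gerbe}.

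For (iii), the scheme $U^{\pf}$ is reduced and connected, and $x$ defines a rational point of it. The same argument shows that $(\EFPar(X^{\pf},D),x^*)$ is Tannakian with group $\pi^N(U^{\pf},x)$. In characteristic $0$ all finite group schemes over $k$ are constant, so this group is $\pi_1(U,x)$.

In characteristic $p$, let $P$ be a torsor under a finite group scheme $G$ over a perfect $k$-scheme $S$. The subgroup $G_{\red}$ is constant, and $P/G_{\red}\to S$ is a universal homeomorphism. A universal homeomorphism becomes an isomorphism after perfection \cite[Lemma 3.8]{BS}, so this morphism has a unique section. Thus $P$ reduces uniquely to a $G_{\red}$-torsor, compatibly with base points. It follows that $\pi^N(U^{\pf},x)=\pi_1(U^{\pf},x)=\pi_1(U,x)$.
\end{proof}

\subsection{Optimality}

Neither hypothesis of Theorem \ref{thm:main} can be weakened. Inflexibility is equivalent to the existence of $\Pi_U$. The endomorphisms of the unit object of $\EFPar(U,\Sigma)$ are the bounded functions, so the conclusion forces $\Sigma$ to be complete. The choice of scalars is optimal too.

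\begin{prop}\label{prop:min}
Let $X$ be proper, normal and integral over a field $k$ of characteristic $p$, with function field $K$. Suppose that $U=X-D$ is affine and inflexible. Give $K$ the absolute value of a divisor $D_i\subset D$, and let $K'$ be a valued extension of $K$. Suppose that the spaces $(\rho^*V)_{K'}$, for $V\in\Rep\Pi_U$, carry norms $\nu(V)$ compatible with isomorphisms, direct sums and tensor products. Then the completion of $K'$ contains $K^{\pf}$.
\end{prop}

\begin{proof}
Extend scalars to a complete algebraically closed field $\Omega\supset K'$. By \eqref{eq:regular} and Lemma \ref{lem:rigid}, $\nu(R)_\Omega$ is the canonical norm. By \eqref{eq:regular} again, so is $(\nu(V)\otimes\nu(R))_\Omega$. Operator norms are multiplicative under tensor product, so $\nu(V)_\Omega$ is canonical for every $V$.

Let $y\in\Omega$ be such that $b=y^{p^n}$ lies in $\cO(U)$ for some $n$. The equation $Z^{p^n}=b$ defines an $\alpha_{p^n}$-torsor inside $\mathbb G_a\times U$. For the representation $a\mapsto\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, the associated bundle is $\cO e_1\oplus\cO e_2$, and $(e_1,e_2+ye_1)$ is a constant basis. So the norm of $e_2+\lambda e_1$ is $\max(1,|\lambda-y|)$.

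The quotient norm of $e_2$ modulo $e_1$ is $1$ over $\Omega$, hence also over $K'$ by (N2). This means that $\dist(y,K')\le1$. Since $U$ is affine and $X$ is separated, there is $h\in\cO(U)$ with $|h|>1$. Replacing $y$ by $yh^j$ gives $\dist(y,K')\le|h|^{-j}$ for all $j\geq 0$. So $y$ lies in the closure of $K'$. These elements $y$ generate the field $K^{\pf}$.
\end{proof}

\section{Application to ramification and to the computation of finite parabolic bundles}\label{sec:appl}

\subsection{Notation}

From now on $k$ is algebraically closed, $X$ is proper, normal and integral with function field $K$, and $x\in U(k)$. We keep the notation $\cO_i$, $t$ of \S\ref{sec:filt}. Let $\cE=(E,(\nu_i))=\Phi(V)$ be an essentially finite parabolic bundle. Let $G\subset\GL(V)$ be the image of $\pi^N(U,x)$, and let $P\to U$ be the corresponding $G$-torsor. It is a closed subscheme of $\Isom(V\otimes\cO_U,E)$. Its geometric points carry the bases of $V$ to the constant bases.

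\subsection{Level and ramification}

\begin{prop}\label{prop:level}
Fix a divisor $D_i$.
\begin{enumerate}
\item[(i)] Let $m\ge1$ be any integer. The norm $\nu_i$ has level $0$ and weights in $\frac1m\mathbb Z$ if and only if $P_K$ extends to the $m$-th root stack of $\Spec\cO_i$ along its closed point.
\item[(ii)] In characteristic $p$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\nu_i$ has finite level;
\item[(b)] $\nu_i$ has an orthogonal basis;
\item[(c)] the \'etale covering $P/G^0\to U$ is tamely ramified at the generic point of $D_i$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\cO'=\cO_i[s]/(s^m-t)$. It is a discrete valuation ring, with fraction field $K'$ say, and the root stack is $\mathcal X=[\Spec\cO'/\mu_m]$. An extension of $E_K$ to a vector bundle on $\mathcal X$ is a $\mathbb Z/m$-graded $\cO'$-lattice in $E_{K'}$. Such a lattice has a basis $(s^{-n_j}e_j)$ with $e_j\in E_K$. So these lattices are exactly the unit balls of the norms $\nu_{K'}$, where $\nu$ is a norm on $E_K$ with weights in $\frac1m\mathbb Z$. Fix an algebraically closed valued extension $\Omega$ of $K'$, with valuation ring $\cO_\Omega$.

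Suppose that $P_K$ extends to $\mathcal X$. The associated bundle gives such a lattice, hence a norm $\nu$. The extended torsor is finite, so its $\Omega$-points extend to $\cO_\Omega$. Therefore constant bases are orthonormal for $\nu_\Omega$, and $\nu_i$ is the scalar extension of $\nu$.

Conversely, suppose that $\nu_i$ comes from a bundle $\bar E$ on $\mathcal X$. The torsor $P_K$ is given by a section of $\Isom(V\otimes\cO,\bar E)/G\to\mathcal X$ over $\Spec K$. In a basis of the lattice, this section becomes a point $z\in(\GL(V)/G)(K')$. Over $\Omega$, the point $z$ is the image of the matrix which expresses a constant basis in the basis of the lattice. Both bases are orthonormal, so this matrix lies in $\GL(V)(\cO_\Omega)$. Since $\GL(V)/G$ is affine and $\cO_\Omega\cap K'=\cO'$, the point $z$ extends to $\cO'$. The extended section is $\mu_m$-equivariant, because it is so on the schematically dense generic fibre. It therefore descends to $\mathcal X$ and extends $P_K$.

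(ii) Condition (a) implies (b) by (N1), since $K^{1/p^n}$ is discretely valued.

Assume (b). Let $\Omega$ be an algebraic closure of the completion $\widehat K$. Let $\sigma\in\Aut(\Omega/\widehat K)$ belong to the wild inertia group, so that $|\sigma c-c|<|c|$ for all $c\in\Omega^\times$. It fixes an orthogonal basis defined over $K^{\pf}$. Expanding in this basis shows that $\sigma e-e$ has smaller norm than $e$, for every non-zero $e\in E_\Omega$. If $e$ is constant, then $\sigma e-e$ is constant of norm less than $1$, hence zero. So $\sigma$ acts trivially on the geometric fibre $P(\Omega)=(P/G^0)(\Omega)$. This is (c).

Assume (c). For large $n$, the points of $P(\Omega)$ are defined over a separable extension of the complete discretely valued field $\widehat K^{1/p^n}$. Wild inertia fixes them, so they are defined over a finite tamely ramified Galois extension of that field. As in Proposition \ref{prop:can}, the canonical norm descends to $\widehat K^{1/p^n}$, now by the tame case of Lemma \ref{lem:descent}. This field is the completion of $K^{1/p^n}$, so (a) holds.
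\end{proof}

\begin{rem}\label{rem:inertia}
\begin{enumerate}
\item The non-zero values of $\nu_i$ lie in $\exp(\mathbb Q)$. So at level $0$ the weights are automatically rational.
\item Suppose that $D$ has simple normal crossings and that $P$ extends to a root stack of $(X,D)$. This always holds in characteristic $0$, by Abhyankar's lemma. The proof of (i) shows that the $\nu_i$ are given by the filtrations of the parabolic bundle attached to $V$ in \cite{Borne}. Thus $\Phi$ extends Borne's correspondence.
\item Let $\Omega$ be an algebraic closure of $\widehat K$, with residue field $\kappa$. The reduction of the unit ball of $(\nu_i)_\Omega$ is $V\otimes_k\kappa$, with the action of inertia given by local monodromy. So the norm determines the inertia representation, as the weights do in characteristic $0$.
\end{enumerate}
\end{rem}

\subsection{Local structure along $D$}

The parabolic bundles of \cite{Borne} are required to be locally free at all points of $D$. We imposed nothing away from the generic points. Nevertheless, essentially finite parabolic bundles are locally free on $X^{\pf}$ in the sense of almost ring theory, however singular the divisor may be.

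\begin{prop}\label{prop:almost}
Assume that $k$ has characteristic $p$. Let $\Spec A\subset X$ be an affine open set whose intersection with $U$ is $\Spec A[1/h]$, with $h\neq0$. Put $B=A^{\pf}$. Let $M$ be the $B$-module of sections $e$ of $E$ over $\Spec B[1/h]$ such that $\nu_i(e)\le1$ for every $D_i$ meeting $\Spec A$. Then, for every $n$, multiplication by $h^{1/p^n}$ on $M$ factors through a finite free $B$-module.
\end{prop}

\begin{proof}
By \S\ref{sec:etale}, $P$ reduces over $B[1/h]$ to a $G(k)$-torsor $\Spec S$. The ring $S$ is perfect. A basis of $V$ gives a basis $(v_l)$ of $E_S$ which is constant at every geometric point. Let $(v_l^\vee)$ be the dual basis. Since $S$ is Galois over $B[1/h]$, there are $c\in S$ and finitely many $b_j,b_j'\in S$ with
\[
\Tr(c)=1,\qquad\sum_j\sigma(b_j)\tau(b_j')=\delta_{\sigma\tau}\quad\text{for all }\sigma,\tau\in G(k).
\]
These elements become integral over $B$ after multiplication by some power $h^N$. Replace them by their $p^m$-th roots, and put $\theta=h^{N/p^m}$. The identities still hold, and $\theta c$, $\theta b_j$, $\theta b_j'$ are integral over $B$. Therefore
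\[
e_{jl}=\Tr(\theta^2cb_jv_l)\qquad\text{and}\qquad\lambda_{jl}=\Tr(\theta b_j'v_l^\vee)
\]
have norm at most $1$ at every $D_i$ meeting $\Spec A$. So $e_{jl}\in M$, and $\lambda_{jl}(M)\subset B$ because $A$ is normal. The two identities give $\sum_{j,l}e_{jl}\otimes\lambda_{jl}=\theta^3\,\mathrm{id}$. It remains to choose $m$ with $3N/p^m\le1/p^n$.
\end{proof}

\subsection{Finite bundles from approximate solutions}

A norm of infinite level involves infinitely many filtrations. To produce a finite parabolic bundle, however, one approximate solution of its equation suffices.

\begin{prop}\label{prop:approx}
Fix $r\ge1$ and $f,g\in\mathbb N[T]$ with $\deg f>\deg g$ and $f(r)=g(r)$. There is $\varepsilon>0$, depending only on $k,r,f,g$, with the following property. Let $(E',(\nu_i'))$ be any parabolic bundle of rank $r$ on $(X,D)$. Let $\varphi:f(E')\to g(E')$ be an isomorphism on $U$ such that $\|\varphi^{\pm1}\|_i\le\exp\delta$ for all $i$, where $0\le\delta<\varepsilon$. Then there is a unique parabolic structure $(\nu_i'')$ on $E'$ for which $\varphi$ is an isometry. It satisfies $d(\nu_i',\nu_i'')\le\delta$.
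\end{prop}

\begin{proof}
Take $\varepsilon=1/n_0$, with $n_0$ as in \S\ref{sec:stack}. By Lemma \ref{lem:solutions}(i), the functions $a_j(E',\varphi)\in\cO(U)$ have poles of order less than $1$ along each $D_i$. These orders are integers, so the functions are bounded. By Lemma \ref{lem:solutions}(ii), $(E',\varphi)$ comes from a representation, and we let $\nu_i''$ be its canonical norms. Uniqueness is Lemma \ref{lem:rigid}.

By (N2), $d(f(\nu_i'),f(\nu_i''))=(\deg f)\,d(\nu_i',\nu_i'')$, and likewise for $g$. Comparing these norms through $\varphi$ gives
\[
(\deg f)\,d(\nu_i',\nu_i'')\le\delta+(\deg g)\,d(\nu_i',\nu_i'').\qedhere
\]
\end{proof}

In characteristic $p$, every non-zero finite parabolic bundle arises in this way from norms $\nu_i'$ of finite level. Indeed, cancellation in $\Rep\Pi_U$ gives a relation with $\deg f>\deg g$, and norms of finite level are dense by (N1). So a finite parabolic bundle is specified by a vector bundle $E'$ on $U$, an isomorphism $\varphi$, and a usual parabolic structure on a single Frobenius pull-back of $E'$.

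\subsection{An explicit example}

Let $U=\Spec k[z]\subset\mathbb P^1$ in characteristic $p$, so that $|z|>1$. Consider the Artin--Schreier covering $y^p-y=z$, and the representation $a\mapsto\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ of $\mathbb Z/p$. The bundle is $E=\cO e_1\oplus\cO e_2$, and $(e_1,e_2+ye_1)$ is a constant basis. So
\[
\nu(\lambda e_1+\mu e_2)=\max(|\mu|,|\lambda-\mu y|).
\]
We can eliminate $y$ from this formula. Put $y_n=z^{1/p}+\dots+z^{1/p^n}$. Then $(y-y_n)^p-(y-y_n)=z^{1/p^n}$. Hence $|y-y_n|=|z|^{1/p^{n+1}}$, which is not the absolute value of an element of $k(z^{1/p^n})$. Therefore
\[
\nu\bigl(\lambda e_1+\mu(e_2+y_ne_1)\bigr)=\max\bigl(|\lambda|,\ |\mu|\,|z|^{1/p^{n+1}}\bigr)
\qquad\text{for }\lambda,\mu\in k(z^{1/p^n}).
\]
For each $n$, the usual parabolic structure on $F^{n*}E$ is thus a sum of two lines, of weights $0$ and $-1/p$ modulo $\mathbb Z$. The splitting changes with $n$, and $\nu$ has no orthogonal basis, by Proposition \ref{prop:level}(ii). For $p=2$ the representation is the regular one, so $\cE\otimes\cE\simeq\cE\oplus\cE$.

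For the $\alpha_p$-torsor $y^p=z$, the norm is $\max(|\mu|,|\lambda-\mu z^{1/p}|)$. It has level at most $1$. It does not have level $0$, since $\dist(z^{1/p},k(z))>1$.

\subsection{An open problem}

By Remark \ref{rem:inertia}, the parabolic structures on the bundles $F^{n*}E$ determine the action of inertia. On a curve they therefore determine its ramification breaks. Is there a direct formula for the breaks in terms of these filtrations?

\appendix
\section{Norms}\label{app}

The facts below are standard; see \cite[Chapter 2]{BGR} and \cite[\S\S1--3]{BE}.

Let $E$ be a finite-dimensional vector space over a valued field $K$. A \emph{norm} on $E$ is a function $\nu:E\to\mathbb R_{\ge0}$ with $\nu(ce)=|c|\nu(e)$ and $\nu(e+e')\le\max(\nu(e),\nu(e'))$. We require it to lie between two positive multiples of the maximum norm in some basis. The norms on $E$ form a complete metric space for
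\[
d(\nu,\nu')=\sup_{e\ne0}|\log\nu(e)-\log\nu'(e)|.
\]
A basis $(e_j)$ is \emph{$C$-orthogonal} if $\max_j|c_j|\nu(e_j)\le C\nu(\sum_jc_je_j)$ for all $c_j\in K$. It is \emph{orthogonal} if this holds with $C=1$, and \emph{orthonormal} if moreover $\nu(e_j)=1$ for all $j$.

\medskip\noindent
(N1) \emph{For every $C>1$, there is a $C$-orthogonal basis adapted to any given flag. If $K$ is discretely valued or spherically complete, there is an orthogonal one.}

Indeed, let $(E_j)$ be a complete flag and $c>1$. Choose $e_j\in E_j-E_{j-1}$ with $\nu(e_j)\le c\dist(e_j,E_{j-1})$. This basis is $c^{\dim E}$-orthogonal. In the two special cases the distances are attained, and one can take $c=1$.

\medskip
For norms with orthogonal bases, the direct sum, tensor product, dual and scalar extension $\nu_L$ are defined by declaring the induced basis orthogonal, with the evident values. In orthogonal bases, a linear map has operator norm
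\[
\|u\|=\max_{j,l}|u_{jl}|\,\nu'(e_j')/\nu(e_l).
\]
This formula shows that the operations do not depend on the bases and are Lipschitz for $d$. By (N1) they extend by continuity to all norms. The following properties pass to the limit.

\medskip\noindent
(N2) \emph{The norm on $E^\vee\otimes E'$ is the operator norm. One has}
\[
\|u\oplus u'\|=\max(\|u\|,\|u'\|),\qquad\|u\otimes u'\|=\|u\|\,\|u'\|,\qquad\|u_L\|=\|u\|.
\]
\emph{The norm $\nu_L$ restricts to $\nu$ on $E$. Scalar extension preserves $d$ and $C$-orthogonality. It commutes with the other operations, with restriction to subspaces and with quotient norms. If $L$ is the completion of $K$, it is a bijection on norms.}

\medskip
Call a valued field \emph{large} if it is spherically complete with value group $\mathbb R_{>0}$. Every valued field has a large extension: adjoin variables of all absolute values, then take a maximal immediate extension.

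\medskip\noindent
(N3) \emph{Over a large field, every norm has an orthonormal basis. For two norms $\nu,\nu'$, there is a basis $(e_j)$ which is orthonormal for $\nu$ and orthogonal for $\nu'$. The numbers $\nu'(e_j)$ are independent of this basis, up to order.}

The first assertion follows from (N1) by rescaling. The others are the elementary divisor theorem over the valuation ring, applied to the two unit balls.

\end{document}
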